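# Contact homology of pseudo-Anosov Reeb flows by mollification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaidez and Pan proved that the contact homology of a pseudo-Anosov contact structure is nonzero in a primitive free homotopy class exactly when the pseudo-Anosov Reeb flow has a closed orbit in that class. We give a short proof. It rests on one observation: in dimension three, averaging contact forms averages their Reeb directions. The ordinary mollification of a singular contact form is therefore already a contact form, and its Reeb field converges uniformly to the singular one. We also obtain the action-filtered version of the theorem, with a rank bound and with no restriction concerning singular orbits.

## 1. Introduction

### The setting

We use the definitions of [CP]. Let $Y$ be a closed connected 3-manifold and $K\subset Y$ a smooth link. A *singular contact form* is a Lipschitz 1-form $\alpha$ that is smooth and contact on $Y\setminus K$, and whose Reeb field extends to a continuous vector field $R$ on $Y$ tangent to $K$. By continuity, $\alpha(R)=1$ everywhere. We orient $Y$ by $\alpha\wedge d\alpha$. The form $\alpha$ has an *associated contact structure* $\xi$, which is smooth, cooriented and defined up to isotopy. Its definition is recalled before Lemma 3.

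The form $\alpha$ is *pseudo-Anosov* if $R$ generates a pseudo-Anosov flow $\Phi$, which is smooth and Anosov away from the link $K$ of singular orbits.

Closed orbits are oriented and may be multiply covered. Write $T(\gamma)$ for the period of $\gamma$, and $\mathcal P(\Phi)$ for the set of free homotopy classes of closed orbits. A class is *primitive* if it is not a proper power. Such a class is nontrivial, and every closed orbit in it is simple. Write $\operatorname{ind}\gamma$ for the fixed point index of the return map of $\gamma$. For the orbits of $\Phi$ it is a nonzero integer.

Let $CH(Y,\xi;\Gamma)$ be contact homology in the class $\Gamma$, over $\mathbb Q$. For a smooth contact form $\lambda$ for $\xi$, let $CH^L(Y,\lambda;\Gamma)$ be the subspace of classes of action less than $L$.

**Theorem.** *Let $\alpha$ be a pseudo-Anosov contact form with Reeb flow $\Phi$ and associated contact structure $\xi$. Let $\lambda$ be any smooth contact form for $\xi$. There is a constant $C>0$ such that the following hold for every primitive class $\Gamma$.*

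*(a) If $\Gamma\notin\mathcal P(\Phi)$, then $CH(Y,\xi;\Gamma)=0$.*

*(b) For every $L>0$,*
$$\dim CH^{CL}(Y,\lambda;\Gamma)\ \ge \sum_{[\gamma]=\Gamma,\ T(\gamma)\le L}|\operatorname{ind}\gamma|,$$
*where the sum is over closed orbits of $\Phi$.*

*In particular, $CH(Y,\xi;\Gamma)\ne0$ if and only if $\Gamma\in\mathcal P(\Phi)$, and $CH^{CL}(Y,\lambda;\Gamma)\neq 0$ whenever $\Gamma$ contains a closed orbit of $\Phi$ of period $L$.*

### Previous results

The last sentence is the main theorem of Chaidez and Pan [CP, §§1.3, 5.2], who prove its filtered part for classes containing no singular orbit. Theirs is the only proof I know in this generality.

When $K=\emptyset$, all orbits in a class have the same parity, so the differential vanishes. Barthelmé, Bowden and Mann [BBM] used this to prove finiteness of Anosov Reeb flows. Cotton-Clay [CC], Colin–Honda [CH], Zung [Z] and Barthelmé–Tsang–Zung [BTZ] made related computations for explicit smooth models of pseudo-Anosov maps and flows. The models in [Z, BTZ] are built from Birkhoff sections and from blow-ups controlled by cone fields. The recent finiteness theorems of Bowden–Colin [BC] and Gabai–Li [GL] avoid contact homology and do not compute it.

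### What is new

We keep the plan of [CP]: approximate $\alpha$ by smooth forms, count orbits by fixed point index, and use parity to pass to the limit. Most of the work in [CP] lies in building and controlling the approximations. They flatten $\alpha$ along $K$ and add a correction term chosen anew for each action bound. They then estimate volume forms, return times and conformal factors from coordinate formulas for the Reeb field, and smooth a second time. We replace this with two facts.

1. The convolution of $\alpha$ with a mollifier is a contact form, and its Reeb field converges uniformly to $R$ (Lemma 1). No correction term is needed.
2. Uniform convergence of the forms and of their Reeb fields already bounds the conformal factors in Gray's theorem (Lemma 2). No lower bound on the contact volume forms is needed.

The smoothing of [CP] appears only in Lemma 3, which checks that we have the same contact structure. The dynamical estimates reduce to the Arzelà–Ascoli theorem, and a single argument covers all orbit types. The rank bound (b), which includes the singular classes, comes at no extra cost.

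## 2. Standard inputs

No lemma of [CP] about singular forms, smoothings, orbits or non-vanishing is used. We need the formal structure that defines contact homology. It comes from Pardon [P, Theorem 1.1, §§1.7–1.8], and our notation follows [CP, §4]. Fix a primitive class $\Gamma$.

**(H1)** Each smooth contact form $\lambda$ for $\xi$ and each $L>0$ give a vector space $CH_L(\lambda)$. There are maps $CH_L(\lambda)\to CH_{L'}(\lambda')$ whenever $\lambda/L>\lambda'/L'$, compatible with composition. For any fixed $\lambda$, the group $CH(Y,\xi;\Gamma)$ is the direct limit of $CH_L(\lambda)$ as $L\to\infty$, and $CH^L(Y,\lambda;\Gamma)$ is the image of $CH_L(\lambda)$ in it.

**(H2)** Suppose $\lambda$ is nondegenerate and has no contractible orbit of period at most $B$. For $A\le B$, the space $CH_A(\lambda)$ is the homology of a finite-dimensional complex $C_A$ with one generator for each orbit in $\Gamma$ of period less than $A$. (These orbits are simple, hence good.) The complex is $\mathbb Z/2$-graded by $\operatorname{ind}=\operatorname{sign}\det(I-dP)$, where $P$ is the return map, and its differential is odd. The map $CH_A(\lambda)\to CH_B(\lambda)$ is induced by the inclusion $C_A\subset C_B$.

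We also need two basic facts about pseudo-Anosov flows.

**(F1)** The return map of a simple closed orbit $\gamma$ is locally conjugate to the standard $p$-prong saddle, $p\ge2$, followed by a rotation through $2\pi k/p$. The fixed point is isolated. Its index is $1-p$ if $k\equiv0 \pmod p$, and $+1$ otherwise (a classical computation; see for example [CC]). Closed orbits outside $K$ are hyperbolic.

**(F2)** (Fenley–Mosher [FM, §4]; see also [BM, §1.3].) No closed orbit is contractible. The orbit space $\mathcal O$ of the lifted flow on the universal cover is a plane. The weak stable leaf of a lifted $p$-prong closed orbit projects to $p$ properly embedded rays from the corresponding point of $\mathcal O$. These rays cut $\mathcal O$ into $p$ sectors.

## 3. Averaging contact forms

Let $\mu$ be a positive volume form. A positive contact form $\sigma$ with Reeb field $R_\sigma$ satisfies $d\sigma=f\,\iota_{R_\sigma}\mu$, where $\sigma\wedge d\sigma=f\mu$. Conversely, the identity $\sigma\wedge\iota_V\mu=\sigma(V)\mu$ gives the following.

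> $(*)$ If $\sigma$ is a smooth 1-form with $d\sigma=f\,\iota_V\mu$, where $f>0$ and $\sigma(V)>0$, then $\sigma$ is a positive contact form with Reeb field $V/\sigma(V)$.

Choose disjoint tubes $\mathbb R/\mathbb Z\times\mathbb D$ around the components of $K$, with coordinates $(t,x,y)$. Let $\psi$ be a smooth cutoff function supported in their interiors and equal to $1$ near $K$. Let $\eta_n\ge0$ be a mollifier of radius $1/n$ in these coordinates. For large $n$, define a smooth 1-form on $Y$ by
$$\lambda_n=(1-\psi)\,\alpha+\psi\,(\eta_n*\alpha).$$
The forms $\lambda_n$ are uniformly Lipschitz. They converge to $\alpha$ uniformly on $Y$, and in $C^\infty$ on compact subsets of $Y\setminus K$.

**Lemma 1.** *For large $n$, the form $\lambda_n$ is a positive contact form. Its Reeb field $R_n$ converges to $R$ uniformly on $Y$.*

*Proof.* Outside any neighborhood of $K$ this follows from $C^\infty$ convergence. Near $K$ we have $\lambda_n=\eta_n*\alpha$. Take $\mu=\pm\,dt\wedge dx\wedge dy$. Off $K$ we have $d\alpha=f\,\iota_R\mu$, with $f$ positive and bounded. Since $\alpha$ is Lipschitz and $K$ has measure zero, this identity holds distributionally on the whole tube. Hence
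$$d\lambda_n=(\eta_n*f)\,\iota_{V_n}\mu,\qquad V_n=\frac{\eta_n*(fR)}{\eta_n*f}.$$
Here $\eta_n*f>0$ everywhere, because $f>0$ almost everywhere. The vector $V_n(q)$ is a weighted average of the values of $R$ on the ball of radius $1/n$ about $q$. Since $R$ is continuous, $V_n\to R$ uniformly. Therefore $\lambda_n(V_n)\to\alpha(R)=1$ uniformly, and $(*)$ applies. ∎

The next lemma is a quantitative form of a familiar interpolation criterion; compare [CV, Lemma 4.11].

**Lemma 2.** *Let $\sigma_0,\sigma_1$ be smooth positive contact forms on $Y$ with Reeb fields $X_0,X_1$. Suppose $|\sigma_0(X_1)-1|\le\frac12$ and $|\sigma_1(X_0)-1|\le\frac12$. Then there is a diffeomorphism $\phi$, isotopic to the identity, such that $\phi^*\sigma_1=e^w\sigma_0$ with $|w|\le1$.*

*Proof.* Write $d\sigma_i=f_i\,\iota_{X_i}\mu$ and put $\sigma_u=(1-u)\sigma_0+u\sigma_1$ for $u\in[0,1]$. Then $d\sigma_u=f_u\,\iota_{V_u}\mu$, where $f_u=(1-u)f_0+uf_1>0$ and $V_u$ is pointwise a convex combination of $X_0$ and $X_1$. The hypothesis gives
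$$\sigma_u(V_u)\ge\tfrac12,\qquad |(\sigma_1-\sigma_0)(V_u)|\le\tfrac12 .$$
By $(*)$, each $\sigma_u$ is contact, and its Reeb field $X_u$ satisfies $|\dot\sigma_u(X_u)|\le1$. The proof of Gray's theorem [Ge, §2.2] gives an isotopy $\phi_u$ with $\phi_u^*\sigma_u=e^{w_u}\sigma_0$, where $w_0=0$ and $\dot w_u=\dot\sigma_u(X_u)\circ\phi_u$. Thus $|w_1|\le 1$. ∎

We now recall the definition of $\xi$ from [CP, §3.2]. Use polar coordinates $(t,r,\theta)$ on tubes around $K$. Let $\rho:Y\to Y$ be the smooth map equal to $(t,g(r),\theta)$ on the tubes and to the identity elsewhere. Here $g$ is smooth on $[0,1]$, is a diffeomorphism of $(0,1)$, vanishes to infinite order at $0$, and equals $r$ near $1$. Let $\beta=\chi(r)\,d\theta$, where $\chi\geq 0$ is smooth, is a positive multiple of $r^2$ near $0$, and vanishes near $1$.

The function $\chi$ is chosen so that
$$\alpha_\chi=\rho^*\alpha+\beta$$
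is contact, in the sense that $d\alpha_\chi$ is continuous and $\alpha_\chi\wedge d\alpha_\chi$ is nowhere zero. Then $\xi$ is the kernel of any smooth form $\sigma$ for which $(\sigma,d\sigma)$ is sufficiently $C^0$-close to $(\alpha_\chi,d\alpha_\chi)$.

**Lemma 3.** *For large $n$, $\ker\lambda_n$ is isotopic to $\xi$ as a cooriented contact structure.*

*Proof.* The derivative of $\rho$ has rank one along $K$, and the forms $d\lambda_n$ are uniformly bounded. So $\rho^*d\lambda_n=O(r)$ uniformly in $n$. Together with smooth convergence off $K$, this shows that $\rho^*\lambda_n+\beta$ and its exterior derivative converge uniformly to $\alpha_\chi$ and $d\alpha_\chi$. For large $n$, therefore, $\rho^*\lambda_n+\beta$ is a contact form defining $\xi$. It also shows that $\alpha\wedge d\beta=\alpha_\chi\wedge d\alpha_\chi$ along $K$. This 3-form is positive, because $\alpha_\chi=\alpha$ outside the tubes.

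We join $\lambda_n$ to $\rho^*\lambda_n+\beta$ by the usual calculation for contact branched covers [Go]. For $u\in[0,1]$, define $\rho_u$ like $\rho$, with $(1-u)r+ug(r)$ in place of $g(r)$. This is a smooth family of maps that fix $K$ pointwise and restrict to orientation-preserving diffeomorphisms of $Y\setminus K$. The forms $\sigma=\rho_u^*\lambda_n$ are Lipschitz, uniformly in $u$ and $n$. Since $\beta\wedge d\beta=0$,
$$(\sigma+s\beta)\wedge d(\sigma+s\beta)=\rho_u^*(\lambda_n\wedge d\lambda_n)+s\,\big[\sigma\wedge d\beta+\beta\wedge d\sigma\big].\tag{1}$$

The first term is nonnegative. Along $K$ the bracket equals $\lambda_n\wedge d\beta$, which converges uniformly to $\alpha\wedge d\beta>0$. Near $K$ the bracket differs from its value on $K$ by $O(r)$, uniformly in $u$ and $n$. So for large $n$ it is positive on an open neighborhood $U$ of $K$ independent of $u$ and $n$. Outside $U$, the bracket is uniformly bounded and the first term has a uniform positive lower bound. Hence there is $s_0\in(0,1]$ such that (1) is positive for all $u$, all $s\in(0,s_0]$ and all large $n$.

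The forms $\rho_u^*\lambda_n+us_0\beta$ thus give a path of contact forms from $\lambda_n$ to $\rho^*\lambda_n+s_0\beta$. For $u=1$, the expression (1) is affine in $s$ and positive at both $s=s_0$ and $s=1$. So the path continues linearly to $\rho^*\lambda_n+\beta$. Gray's theorem finishes the proof. ∎

Nondegenerate forms are $C^\infty$-dense among the contact forms for a given contact structure. Multiplying each $\lambda_n$ by a function sufficiently close to $1$, we assume from now on that **each $\lambda_n$ is nondegenerate**. This preserves $\ker\lambda_n$. It also preserves the convergence $(\lambda_n,R_n)\to(\alpha,R)$, which is uniform on $Y$ and $C^\infty$ on compact subsets of $Y\setminus K$.

As $m,n\to\infty$, we have $\lambda_m(R_n)\to\alpha(R)=1$ uniformly. So Lemma 2 compares every $\lambda_n$ with $n\ge m$ to one fixed $\lambda_m$, and Lemma 3 compares $\lambda_m$ to the given form $\lambda$. We obtain a constant $c>1$ and diffeomorphisms $\phi_n$, isotopic to the identity, such that for all large $n$ the form $\lambda_n'=\phi_n^*\lambda_n$ is a contact form for $\xi$ with
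$$c^{-1}\lambda<\lambda_n'<c\,\lambda.\tag{2}$$
The closed orbits of $\lambda_n'$ and $\lambda_n$ correspond, with the same periods, indices and free homotopy classes.

## 4. Closed orbits

**Lemma 4.** *(i) The periods of the closed orbits of $\Phi$ have a lower bound $T_0>0$. Given $B>0$, for large $n$ every closed orbit of $R_n$ of period at most $B$ is freely homotopic to a closed orbit of $\Phi$.*

*(ii) Let $\Gamma$ be primitive and $B>0$. Then $\Phi$ has finitely many closed orbits $\gamma_1,\dots,\gamma_\ell$ in $\Gamma$ of period at most $B$. Suppose none has period exactly $B$. For large $n$, the closed orbits of $R_n$ in $\Gamma$ of period less than $B$ split into disjoint sets $S_n(\gamma_1),\dots,S_n(\gamma_\ell)$ such that:*

- *the periods of the orbits in $S_n(\gamma_j)$ tend to $T(\gamma_j)$ as $n\to\infty$;*
- *their indices sum to $\operatorname{ind}\gamma_j$;*
- *if $\gamma_j\not\subset K$, each of them has index $\operatorname{ind}\gamma_j$.*

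*Proof.* Every integral curve of $R$ is a trajectory of $\Phi$. Indeed, $R$ is smooth on the invariant set $Y\setminus K$, and on $K$ the parametrization is determined by $\alpha(R)=1$. By Lemma 1 and Arzelà–Ascoli, any sequence of trajectories of $R_n$ with $n\to\infty$ has a subsequence converging locally uniformly to an integral curve of $R$. Consequently the flows of $R_n$ converge to $\Phi$ uniformly on bounded time intervals.

(i) Cover $Y$ by finitely many charts, in each of which some coordinate strictly increases along $R$ and along $R_n$ for all large $n$. No closed orbit lies in a single chart, and the speeds are uniformly bounded. This gives a common lower bound $T_0>0$ for the periods. We deduce:

> $(**)$ Any sequence of closed orbits of $R_n$, with $n\to\infty$ and bounded periods, has a subsequence converging, together with its periods, to a closed orbit of $\Phi$. The same holds for a sequence of closed orbits of $\Phi$ with bounded periods.

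Uniformly close loops are freely homotopic, so (i) follows.

(ii) A closed orbit $\gamma$ of $\Phi$ in $\Gamma$ is a smooth embedded circle. Choose a tube $\mathbb R/\mathbb Z\times\mathbb D$ around it on which $dt(R)>0$. If $\gamma\not\subset K$, take the tube disjoint from $K$. Choose a small closed disk $D\subset\{0\}\times\mathbb D$ about $0$ such that trajectories from $D$ go once around the interior of the tube. By (F1), we may assume that $0$ is the only fixed point of the return map $P:D\to\mathbb D$.

For large $n$, we have $dt(R_n)>0$ on the tube, and $R_n$ has a return map $P_n:D\to\mathbb D$. By convergence of the flows and transversality, $P_n\to P$ uniformly, and the return times converge uniformly too. Let $S_n(\gamma)$ be the set of closed orbits that go once around the tube through a fixed point of $P_n$. They lie in $\Gamma$ and correspond bijectively to those fixed points.

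The fixed points of $P_n$ tend to $0$, so the periods tend to $T(\gamma)$. The sum of their indices is the winding number of $z-P_n(z)$ along $\partial D$. For large $n$ this equals the winding number of $z-P(z)$, which is $\operatorname{ind}\gamma$. If $\gamma\not\subset K$, then $P_n\to P$ in $C^1$ and $\det(I-dP(0))\neq0$. In that case every fixed point of $P_n$ has index $\operatorname{ind}\gamma$ for large $n$.

Conversely, a closed orbit of $R$ or $R_n$ that is close enough to $\gamma$, in position and period, goes once around the tube and passes through $D$. So it equals $\gamma$ or belongs to $S_n(\gamma)$, respectively. By $(**)$, there are only finitely many $\gamma_j$, and we may take their tubes to be disjoint. By $(**)$ again, for large $n$ the sets $S_n(\gamma_j)$ contain every orbit of $R_n$ in $\Gamma$ of period less than $B$. ∎

The next fact is well known; compare [Z, Lemma 4.3]. We include a direct proof.

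**Lemma 5.** *The indices of the closed orbits of $\Phi$ in a primitive class $\Gamma$ are nonzero and all have the same sign.*

*Proof.* They are nonzero by (F1). Suppose $\gamma$ and $\gamma'$ are distinct closed orbits in $\Gamma$. It suffices to show that $\operatorname{ind}\gamma<0$.

A deck transformation $h$ representing $\Gamma$ translates a lift of each orbit by one period. These lifts are fixed points $x,x'\in\mathcal O$ of $h$. Near $x$, the map $h$ is conjugate to the inverse of the return map of $\gamma$. The closed orbit $\gamma'$ is disjoint from $\gamma$, so it is not asymptotic to $\gamma$. Hence $x'$ is not on the stable leaf of $x$, and it lies in one of the $p$ sectors given by (F2). Then $h$ preserves that sector. But $h$ shifts the sectors cyclically by $-k$, so $k\equiv0\pmod p$ and $\operatorname{ind}\gamma=1-p<0$. ∎

## 5. Proof of the theorem

Fix a primitive class $\Gamma$. Write $W_L=CH_L(\lambda)$ and $W^n_L=CH_L(\lambda_n')$. By (2) and (H1), there are maps
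$$W_L\to W^n_{cL}\qquad\text{and}\qquad W^n_L\to W_{cL},$$
compatible with each other and with the maps that increase $L$. By Lemma 4(i) and (F2), for any fixed $B$ and all large $n$, the form $\lambda'_n$ has no contractible orbit of period at most $B$. So (H2) applies to $\lambda_n'$ in any fixed range of actions once $n$ is large. In particular, for each $L$ and all large $n$,
$$W_L\to W_{c^2L}\ \text{ factors through the finite-dimensional space } W^n_{cL}.\tag{3}$$

**Proof of (a).** Suppose $\Gamma\notin\mathcal P(\Phi)$, and fix $L$. By Lemma 4(i), $W^n_{cL}=0$ for large $n$. By (3), the map $W_L\to W_{c^2L}$ is zero. Since $L$ was arbitrary, the direct limit is zero.

**Proof of (b).** Let $T_K\geq 0$ bound the periods of the components of $K$, each traversed once. Put
$$C=c\,(2+T_K/T_0),$$
which does not depend on $\Gamma$ or $L$. Let $M$ be the sum in (b). We may assume $M>0$, so that $L\ge T_0$. Let $\varepsilon=\pm1$ be the common sign in Lemma 5.

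Choose $A$ with $L+T_K<A<2L+T_K$, and any $B>c^2A$, such that neither is the period of an orbit of $\Phi$ in $\Gamma$. By Lemma 4(ii), this excludes only a discrete set of values. Note that $cA\le CL$.

For large $n$, consider the complexes $C_A\subset C_B$ of $\lambda'_n$. Use the superscript $+$ for the part spanned by orbits of index $\varepsilon$, and $-$ for the other part. Lemmas 4(ii) and 5 give
$$\dim C_A^+-\dim C_A^-=\sum_{[\gamma]=\Gamma,\ T(\gamma)<A}|\operatorname{ind}\gamma|\ \ge M.$$
The Euler characteristic of a complex equals that of its homology, so $\dim H^+(C_A)\ge M$.

A generator of $C_B$ that is not in $C_A$ belongs to some $S_n(\gamma)$ with $T(\gamma)>A>T_K$. Since $\gamma$ is simple, it is not contained in $K$. So the generator has index $\varepsilon$. Thus $C_B^-=C_A^-$, and the two complexes have the same boundaries in degree $+$. It follows that $H^+(C_A)\to H^+(C_B)$ is injective. Therefore the composition
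$$W^n_A\longrightarrow W_{cA}\longrightarrow W_{B/c}\longrightarrow W^n_B$$
has rank at least $M$, and so does its middle map.

The middle map does not involve $n$, and $B$ can be arbitrarily large. Hence $W_{cA}\to W_{L'}$ has rank at least $M$ for every $L'>cA$. By (3), these ranks are finite for large $L'$, so the increasing family of kernels stabilizes. The map from $W_{cA}$ to the direct limit therefore has rank at least $M$. Its image lies in $CH^{CL}(Y,\lambda;\Gamma)$, which proves (b). ∎

## References

[BBM] T. Barthelmé and K. Mann, *Orbit equivalences of ℝ-covered Anosov flows and hyperbolic-like actions on the line*, with an appendix joint with J. Bowden, Geom. Topol. 28 (2024).

[BC] J. Bowden and V. Colin, *On the finiteness of Anosov flows on 3-manifolds via contact geometry*, arXiv:2609.03700.

[BM] T. Barthelmé and K. Mann, *Pseudo-Anosov flows: a plane approach*, arXiv:2509.15375.

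[BTZ] T. Barthelmé, C. C. Tsang and J. Zung, *Finiteness of veering triangulations*, arXiv:2607.10398.

[CC] A. Cotton-Clay, *Symplectic Floer homology of area-preserving surface diffeomorphisms*, Geom. Topol. 13 (2009).

[CH] V. Colin and K. Honda, *Reeb vector fields and open book decompositions*, J. Eur. Math. Soc. 15 (2013); arXiv:0809.5088.

[CP] J. Chaidez and Y. Pan, *Pseudo-Anosov Reeb flows and contact structures*, arXiv preprint, December 2025.

[CV] K. Cieliebak and E. Volkov, *First steps in stable Hamiltonian topology*, arXiv:1003.5084.

[FM] S. Fenley and L. Mosher, *Quasigeodesic flows in hyperbolic 3-manifolds*, Topology 40 (2001); arXiv:math/9507216.

[Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.

[GL] D. Gabai and L. Q. Li, *Finiteness of Anosov and pseudo-Anosov flows on hyperbolic 3-manifolds*, arXiv:2610.24190.

[Go] J. Gonzalo, *Branched covers and contact structures*, Proc. Amer. Math. Soc. 101 (1987).

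[P] J. Pardon, *Contact homology and virtual fundamental cycles*, J. Amer. Math. Soc. 32 (2019); arXiv:1508.03873.

[Z] J. Zung, *Pseudo-Anosov representatives of stable Hamiltonian structures*, arXiv:2410.02186.
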